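\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}
\title{Cutoff and mixing time for random walks\\ in arbitrary i.i.d.\ environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract: }
We decide, for every i.i.d.\ environment with values in $(0,1)$, whether the lazy random walk in random environment (RWRE) on $[0,n]$ has a cutoff. Let $\rho\not\equiv1$ be the ratio of the left and right jump probabilities at a site, and let $\alpha=\min\{\bE\rho,\bE\rho^{-1}\}$. If $\alpha<1$, there is a cutoff almost surely. If $\alpha=1$, there is a cutoff in probability, at an explicit time, but almost surely there is no cutoff. If $\alpha>1$, the ratio of the mixing time to the relaxation time is tight, and cutoff fails in both senses. In particular, almost sure cutoff is equivalent to non-zero speed. This settles the critical case $\kappa=1$, which the theorems of Gantert and Kochler leave open, and removes their assumptions on the law of the environment. The same trichotomy, with second moments, decides whether the limit profile is Gaussian.}
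\end{quote}
\begin{quote}{\small {\bf Key words: } cutoff, random walk in random environment, limit profile, hitting times}\end{quote}
\begin{quote}{\small {\bf 2020 Mathematics Subject classifications: } 60K37, 60J10, 60G50.}\end{quote}

\section{Introduction and statements of the results}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$, with law $\bP$ and expectation $\bE$. The RWRE steps from $x$ to $x+1$ with probability $\omega_x$ and to $x-1$ otherwise. We study its lazy version on $\{0,\dots,n\}$, reflected at both ends. Its transition matrix is given by $P_n(x,x)=\frac12$ for all $x$, $P_n(0,1)=P_n(n,n-1)=\frac12$ and
\[
P_n(x,x+1)=\frac{\omega_x}2,\qquad P_n(x,x-1)=\frac{1-\omega_x}2\qquad(0<x<n).
\]
The same $\omega$ is used for all $n$. We write $\pi_n$ for the stationary distribution, $P_n^x$ and $P_n^{\pi}$ for the quenched laws of the chain started from $x$ and from $\pi_n$, and $E_n^x$, $E_n^\pi$ for the expectations. The hitting time of $z$ by the lazy chain is $T_z$.

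\begin{defi}
Let $d_n(t):=\max_x\|P_n^{\lfloor t\rfloor}(x,\cdot)-\pi_n\|_{TV}$ for $t\ge0$ and $d_n(t):=1$ for $t<0$. The mixing times are
\[
\tmix(n,\varepsilon):=\min\{t\in\N: d_n(t)\le\varepsilon\},\qquad \tmix(n):=\tmix(n,1/4).
\]
The relaxation time $\trel(n)$ is the inverse of the spectral gap of $P_n$.
\end{defi}

\begin{defi}
There is a \emph{cutoff} in the environment $\omega$ if $\tmix(n,\varepsilon)/\tmix(n)\to1$ for all $\varepsilon\in(0,1)$. There is a \emph{cutoff in probability} if these limits hold in $\bP$-probability. A cutoff has times $t_n$ and window $f_n=o(t_n)$ if $\tmix(n,\varepsilon)=t_n+O(f_n)$ for each $\varepsilon$. With $\bPhi$ the tail function of the standard normal law, the distance from a \emph{Gaussian profile} is
\[
\gamma_n:=\inf_{a\in\R,\,b>0}\ \sup_{t\in\R}\Big|d_n(t)-\bPhi\Big(\frac{t-a}b\Big)\Big|.
\]
\end{defi}

Put $\rho_x:=(1-\omega_x)/\omega_x$ and $\rho:=\rho_0$. We define the potential $V$ and two parameters by
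\[
V(x):=\sum_{i=1}^x\ln\rho_i\quad(x\in\N_0),\qquad
\alpha_p:=\min\{\bE\rho^{p},\bE\rho^{-p}\}\in(0,\infty]\quad(p=1,2).
\]
Our only standing assumption excludes simple random walk.

\medskip\noindent\textbf{Assumption.} $\bP(\rho=1)<1$.

\begin{rmk}\label{rem}
\textbf{1)} Simple random walk has no cutoff: $\tmix(n)$ and $\trel(n)$ are both of order $n^2$.\\
\textbf{2)} The random walk $V$ tends to $-\infty$ a.s., tends to $+\infty$ a.s., or oscillates a.s. Accordingly, the RWRE on $\Z$ is transient to the right, transient to the left, or recurrent. Its speed is non-zero if and only if $\alpha_1<1$, see \cite{So}. We do not assume that $\bE\ln\rho$ exists.\\
\textbf{3)} By Jensen's inequality, $\bE\rho^p\le1$ implies $V\to-\infty$, and $\bE\rho^{-p}\le1$ implies $V\to+\infty$.
\end{rmk}

Gantert and Kochler \cite{GK} assume that $\bE\ln\rho<0$ and that there is $\kappa>0$ with $\bE\rho^\kappa=1$ and $\bE[\rho^\kappa\ln^+\rho]<\infty$. They prove that there is almost surely a cutoff if $\kappa>1$. Under an additional non-lattice condition, they prove that there is almost surely no cutoff if $\kappa<1$. For $\kappa=1$ they show that $\tmix(n)=n^{1+o(1)}$ and leave the question of cutoff undecided. In their setting, the cases $\alpha_p<1$, $\alpha_p=1$ and $\alpha_p>1$ are the cases $\kappa>p$, $\kappa=p$ and $\kappa<p$. Our main result covers all laws.

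\begin{thm}\label{T1}
\begin{enumerate}
\item[(a)] If $\alpha_1<1$, there is a cutoff for $\bP$-almost every $\omega$.
\item[(b)] If $\alpha_1=1$, there is a cutoff in probability. However, for $\bP$-almost every $\omega$ we have $\liminf_n\tmix(n)/\trel(n)<\infty$, and there is no cutoff.
\item[(c)] If $\alpha_1>1$, the sequence $\tmix(n)/\trel(n)$ is tight under $\bP$. Along every deterministic subsequence, there is no cutoff in probability and almost surely no cutoff.
\end{enumerate}
\end{thm}

Thus cutoff has probability one if the speed is non-zero and probability zero otherwise. Part (b) shows that the almost sure absence of cutoff does not rule out a cutoff in probability. So (c) goes beyond \cite{GK} under the assumptions made there as well.

For a transient environment, let $\tau_n$ be the \emph{crossing time}: it is $T_n$ under $P_n^0$ if $V\to-\infty$, and $T_0$ under $P_n^n$ if $V\to+\infty$. We write $P_\omega$ for the quenched law, and $m_n$ and $\sigma_n^2$ for the quenched mean and variance of $\tau_n$. Let
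\[
S:=\sum_{x\ge0}e^{V(x)},\qquad u(y):=\bE[S\wedge y].
\]

\begin{thm}\label{T2}
Let $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\alpha_1<1$, then almost surely the cutoff has times $m_n$ and window $\sigma_n$, and
\[
\frac{\tmix(n,\varepsilon)}n\to2\,\frac{1+\alpha_1}{1-\alpha_1}.
\]
\item[(b)] If $\bE\rho=1$, then $\tmix(n,\varepsilon)/(n\,u(n))\to4$ in probability. If also $\bE[\rho\ln^+\rho]<\infty$, then
\[
\frac{\tmix(n,\varepsilon)}{n\ln n}\to\frac4{\bE[\rho\ln\rho]}\quad\text{in probability.}
\]
If $\bE\rho^{-1}=1$, the same holds with every $\rho_x$ replaced by $1/\rho_x$.
\end{enumerate}
\end{thm}

The next two theorems describe the profile. The first one also shows that the window $\sigma_n$ is sharp in probability.

\begin{thm}\label{T3}
For every transient environment law, $\sup_t|d_n(t)-P_\omega(\tau_n>t)|\to0$ in probability. Moreover, $\tmix(n,\frac14)-\tmix(n,\frac34)\ge\sigma_n/65$ with probability tending to one.
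\end{thm}

\begin{thm}\label{T4}
\begin{enumerate}
\item[(a)] If $\alpha_2<1$, then $\gamma_n\to0$ almost surely.
\item[(b)] If $\alpha_2=1$, then $\gamma_n\to0$ in probability, but $\limsup_n\gamma_n>0$ almost surely.
\item[(c)] If $\alpha_2>1$, then $1/\gamma_n$ is tight.
\end{enumerate}
The convergence in (a) and (b) holds with the choice $a=m_n$, $b=\sigma_n$.
\end{thm}

The proofs use a result on hitting times. Let $\theta=(\theta_1\ge\dots\ge\theta_n)$ be the eigenvalues of the Green matrix of $P_n$ killed at $n$. As we recall in Section \ref{S2}, $\|\theta\|_1$ is the mean of $T_n$ under $P_n^0$, and $\|\theta\|_2^2$ is its variance up to a factor of at most two.

\begin{thm}\label{T5}
Let $V\to-\infty$ and $p\in\{1,2\}$.
\begin{enumerate}
\item[(a)] If $\bE\rho^p<1$, then $\|\theta\|_p/\theta_1\to\infty$ almost surely.
\item[(b)] If $\bE\rho^p=1$, then $\|\theta\|_p/\theta_1\to\infty$ in probability, but $\liminf_n\|\theta\|_p/\theta_1<\infty$ almost surely.
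\item[(c)] If $\bE\rho^p>1$, then $\|\theta\|_p/\theta_1$ is tight.
\end{enumerate}
\end{thm}

For general lazy birth-and-death chains, Ding, Lubetzky and Peres \cite{DLP} proved that cutoff is equivalent to $\tmix/\trel\to\infty$. Criteria in terms of eigenvalues and hitting times are due to Diaconis and Saloff-Coste \cite{DS} (for separation) and to Chen and Saloff-Coste \cite{CS}. Our deterministic estimates are of the same kind. The task here is to evaluate them in a random environment without tail asymptotics for the traps.

Under regularity assumptions, quenched limit laws of the hitting times are known: see \cite{G} for $\kappa>2$, \cite{ESTZ,PS} for $\kappa<2$ and \cite{DG} for $\kappa\le2$. Theorem \ref{T3} links the profile to these results. The small eigenvalues of Sinai's walk are studied in \cite{BF}. The model for Theorem \ref{T5} is the classical comparison of the sum and the maximum of i.i.d.\ variables \cite{K,OB}. The idea of excluding a cutoff through an exceptionally deep block is that of \cite{GK}, which builds on \cite{PZ}.

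Section \ref{S2} contains the estimates that hold in every environment. In Section \ref{S3} we cut the potential into blocks. The main tool there is Lemma \ref{Ltail}, which takes the place of tail asymptotics. Theorem \ref{T5} is proved in Section \ref{S4}, and Theorems \ref{T1}--\ref{T4} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

In this section $\omega$ and $n$ are fixed. For $0\le x<n$, give the edge $\{x,x+1\}$ the conductance $c(x):=e^{-V(x)}$ and the resistance $r(x):=e^{V(x)}$. Let $\mu(x)$ be the sum of the conductances of the edges at $x$. The chain crosses an edge at $x$ with probability equal to its conductance divided by $2\mu(x)$, so $\pi_n$ is proportional to $\mu$. The usual network formulas for the Green matrix of the chain killed at $n$ and for the mean hitting times are
\begin{equation}\label{green}
G(x,y)=2\mu(y)\sum_{z=x\vee y}^{n-1}r(z),\qquad E_n^zT_{z+1}=2r(z)\mu[0,z]\qquad(0\le x,y,z<n).
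\end{equation}
By laziness and reversibility, the eigenvalues $1-1/\theta_j$ of $P_n$ restricted to $\{0,\dots,n-1\}$ lie in $[0,1)$. The passage time theorem for birth-and-death chains \cite[Theorem 1.2]{F} therefore states that, under $P_n^0$, $T_n$ is distributed as a sum of $n$ independent geometric variables on $\{1,2,\dots\}$ with means $\theta_1,\dots,\theta_n$.

\begin{lem}\label{Lgeo}
Let $m$ and $\sigma^2$ be the mean and variance of $T_n$ under $P_n^0$. For $t\in\R$ and $s\in\N$,
\begin{enumerate}
\item[(a)] $\theta_1\ge2$, $\ m=\|\theta\|_1$ and $\ 2n\le\frac12\|\theta\|_2^2\le\sigma^2\le\|\theta\|_2^2\le\theta_1m$,
\item[(b)] $|P_n^0(T_n>t)-\bPhi((t-m)/\sigma)|\le3\theta_1/\sigma$,
\item[(c)] $P_n^0(t<T_n\le t+s)\le4\sqrt{s/\sigma}$,
\item[(d)] $P_n^0(T_n>t+s)\ge4^{-s/\theta_1}P_n^0(T_n>t)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $G(x,x)\ge2$, we have $\|\theta\|_1\ge2n$, so $\theta_1\ge 2$ and $\|\theta\|_2^2\ge\|\theta\|_1^2/n\ge2\|\theta\|_1$. As $\sigma^2=\|\theta\|_2^2-\|\theta\|_1$, this gives (a).

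The $j$th geometric variable has variance $v=\theta_j(\theta_j-1)$ and fourth central moment $v(1+9v)$. By Cauchy--Schwarz, its third absolute central moment is at most $3\theta_jv$. So (b) is the Berry--Esseen theorem.

All atoms of the first geometric variable, and hence of $T_n$, are at most $1/\theta_1$. Together with (b), this bounds the probability in (c) by
\[
\min\{s/\theta_1,\ (s+6\theta_1)/\sigma\}\le s/\sigma+\sqrt{6s/\sigma}.
\]
This proves (c), which is trivial if $s>\sigma$. Finally, (d) holds for the first geometric variable because $(1-1/\theta_1)^{\theta_1}\ge1/4$, and it is preserved by adding an independent variable.
\end{proof}

The \emph{mirror image} of the chain under $x\mapsto n-x$ is the chain in the environment $(1-\omega_{n-x})_x$. This environment depends on $n$, so mirroring does not transfer almost sure statements from right to left. For this purpose we use the following form of a classical duality, cf.\ \cite{DFPS}.

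\begin{lem}\label{Ldual}
Let $\widehat P_n$ be the transition matrix in the environment $(1-\omega_x)_x$. Then $P_n$ restricted to $\{1,\dots,n\}$ and $\widehat P_n$ restricted to $\{0,\dots,n-1\}$ have the same eigenvalues, with multiplicities.
\end{lem}
\begin{proof}
Let $B$ and $\widehat B$ be the corresponding restrictions of $2P_n-I$ and $2\widehat P_n-I$. Extend functions $f$ on $\{1,\dots,n\}$ by $f(0)=f(-1)=0$, and put $Df(x):=f(x+1)-f(x-1)$ for $0\le x<n$. The map $D$ is triangular and invertible. For $0<x<n$,
\[
Bf(x)=f(x-1)+\omega_xDf(x)=f(x+1)-(1-\omega_x)Df(x).
\]
Also $Bf(n)=f(n-1)$, $Bf(0)=0=f(1)-Df(0)$ and $Bf(-1)=0=f(0)$. Hence, for $0\le x<n$,
\[
DBf(x)=Bf(x+1)-Bf(x-1)=\sum_{y=0}^{n-1}Df(y)\widehat B(y,x).
\]
That is, $DB=\widehat B^{\top}D$.
\end{proof}

\begin{lem}\label{Lsand}
For $t\in\R$ and $s\in\N$ we have $P_n^\pi(T_n>s)\le e^{-s/\theta_1}$ and
\[
P_n^0(T_n>t+s)-P_n^\pi(T_n>s)\le d_n(t)\le P_n^0(T_n>t).
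\]
\end{lem}
\begin{proof}
The killed transition matrix has norm $1-1/\theta_1$ on $\ell^2(\pi_n)$, which gives the first claim. For the second we may assume $t\in\N_0$. The upper bound is \cite[Lemma 5.2]{GK}: two copies of the lazy chain can be coupled so that they do not cross, and they have met by the time the lower one reaches $n$. For the lower bound, the Markov property gives
\[
P_n^0(T_n>t+s)\le\sum_xP_n^t(0,x)\,P_n^x(T_n>s)\le P_n^\pi(T_n>s)+d_n(t).\qedhere
\]
\end{proof}

\begin{lem}\label{Lmix}
\begin{enumerate}
\item[(a)] $\trel(n)\ge1$, and $\trel(n)\ge\min\{\mu[0,a],\mu[b,n]\}\sum_{x=a}^{b-1}r(x)$ for $0\le a\le b\le n$.
\item[(b)] $\tmix(n)\le16\max\{E_n^0T_z,E_n^nT_z\}+2$ for $0\le z\le n$.
\item[(c)] Let $K\ge1$ and $\varepsilon_K:=e^{-4K}/2$. If $n\ge4K$ and $\tmix(n)\le K\trel(n)$, then $\tmix(n,\varepsilon_K)\ge2\tmix(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first bound follows from laziness. Let $a<b$, let $f(y):=\sum_{a\le x<y\wedge b}r(x)$ and $w:=f(n)$. The Dirichlet form of $f$ equals $w/(2\mu[0,n])$, and its variance under $\pi_n$ is at least $\frac12w^2\min\{\pi_n[0,a],\pi_n[b,n]\}$. Now use the variational formula for the gap.

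(b) Let $w:=\max_xE_n^xT_z$, which is attained at $0$ or $n$. For a lazy reversible chain, the numbers $P_n^t(z,z)-\pi_n(z)$, $t\ge0$, are non-negative and non-increasing, and their sum is $\pi_n(z)E_n^\pi T_z$ \cite[Chapter 10]{LP}. Hence
\[
4\|P_n^s(z,\cdot)-\pi_n\|_{TV}^2\le\frac{P_n^{2s}(z,z)}{\pi_n(z)}-1\le\frac w{2s}.
\]
For $s=\lceil8w\rceil$, the Markov property at $T_z$ gives $d_n(2s)\le w/s+1/8\le1/4$.

(c) Before time $n/2$, the chains started at $0$ and at $n$ have disjoint supports. So $\tmix(n)\ge n/2$ and $\trel(n)\ge2$. Now apply the bound $\tmix(n,\varepsilon)\ge(\trel(n)-1)\ln\frac1{2\varepsilon}$ of \cite[Theorem 12.5]{LP}.
\end{proof}

\begin{lem}\label{Lgauss}
For every $K\ge1$ there is $\delta=\delta(K)>0$ such that each of the following conditions implies $\gamma_n\ge\delta$:
\begin{enumerate}
\item[(i)] $n\ge4K$ and $\tmix(n)\le K\trel(n)$;
\item[(ii)] $\|\theta\|_2\le K\theta_1$ and $P_n^\pi(T_n>\theta_1)\le\delta$.
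\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $|d_n(t)-\bPhi((t-a)/b)|\le\delta\le1/100$ for all $t$. In each case we bound $\delta$ from below in terms of $K$, which suffices.

(i) Since $d_n(\tmix(n))\le1/4$, we have $a\le\tmix(n)$. Letting $t\uparrow0$ gives $\bPhi(a/b)\le\delta$. Letting $t\uparrow2\tmix(n)$ then gives $d_n(2\tmix(n)-1)\le2\delta$. By Lemma \ref{Lmix}(c), $2\delta>\varepsilon_K$.

(ii) Let $s:=\lceil\theta_1\rceil$. By Lemma \ref{Lsand}, both $P_n^0(T_n>a+b)$ and $P_n^0(T_n\le a-b+s)$ are at least $\bPhi(1)-2\delta>1/9$. Chebyshev's inequality gives $2b\le6\sigma+s$. As $\sigma\le K\theta_1$ and $\theta_1\ge2$, we get $\lceil b\rceil+s\le(3K+3)\theta_1$. With $\beta:=4^{-3K-3}$, Lemmas \ref{Lsand} and \ref{Lgeo}(d) yield
\[
d_n(t+b)\ge P_n^0(T_n>t+\lceil b\rceil+s)-\delta\ge\beta\,d_n(t)-\delta .
\]
Therefore $3\delta\ge\beta\bPhi(v)-\bPhi(v+1)$ for all $v$. The right-hand side is positive for large $v$.
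\end{proof}

\section{Environment: blocks of the potential}\label{S3}

From now on, $C$ denotes finite positive constants that depend only on the law of $\rho$ and on the exponents involved. We use a variant of the ladder decomposition in \cite{PZ,GK}, in which the potential drops by at least one in each block. Let
\[
\nu_0:=0,\qquad\nu_{k+1}:=\inf\{x>\nu_k:V(x)\le V(\nu_k)-1\}.
\]
The $k$th block is $[\nu_k,\nu_{k+1})$. Its normalized mass and resistance, and the discounted mass up to this block, are
\[
L_k:=\sum_{\nu_k\le x<\nu_{k+1}}e^{V(\nu_k)-V(x)},\qquad
R_k:=\sum_{\nu_k\le x<\nu_{k+1}}e^{V(x)-V(\nu_k)},\qquad
A_k:=\sum_{l=0}^ke^{-(k-l)/2}L_l .
\]
All three are at least $1$. Put $A_{-1}:=0$, $(\nu,L,R):=(\nu_1,L_0,R_0)$ and $F(y):=\bP(R>y)$. If $\liminf V=-\infty$, the blocks are finite and i.i.d., and we let $\cF_k$ be generated by the blocks $0,\dots,k-1$. If $V\to+\infty$, there are finitely many blocks and the last one is infinite.

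For $a>-1$, let $\bP_a$ be the law under which $V$ starts from $a$. Under $\bP_a$, we still let $\nu$ be the first $x$ with $V(x)\le-1$, and $R=\sum_{x<\nu}e^{V(x)}$. For $i\in\N_0$ define
\[
J_i:=\#\{x<\nu: i-1<V(x)\le i\},\qquad g_i(j):=\sup_a\bP_a(J_i\ge j),
\]
and note that
\begin{equation}\label{LJ}
L\le\sum_{i\ge0}e^{1-i}J_i .
\end{equation}

\begin{lem}\label{Lvisit}
We have $g_i(j)\le2\exp\big(-j/(C(1+i)^2)\big)$. In particular, all moments of $L$ are finite.
\end{lem}
\begin{proof}
Let $U_-$ and $U_+$ be the renewal functions of the strict descending and the weak ascending ladder heights of $V$. These heights may be defective, and they equal $0$ with probability less than one. Hence $U_\pm(w)\le C(1+w)$. By time reversal, $U_+(w)$ is also the expected time that $V$, started at $0$, spends in $[0,w]$ before it becomes negative.

Start from $a\in(i-1,i]$ and split the path at its strict running minima. The expected number of pieces that begin before $\nu$ is at most $U_-(i+1)$. Each of them contributes at most $U_+(i+1)$ to $J_i$ in conditional expectation. So $\bE_aJ_i\le C(1+i)^2$, and the Markov property extends this to all $a$. Markov's inequality and $g_i(j+j')\le g_i(j)g_i(j')$ give the first claim. The second follows from \eqref{LJ} and Minkowski's inequality.
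\end{proof}

The next lemma bounds the decay of $F$ on every scale. It also says that conditioning a block to have a large resistance does not make its mass large.

\begin{lem}\label{Ltail}
Let $\bP(\rho>1)>0$, and let $s>0$ be any number with $\bE\rho^s\in(1,\infty]$. Then, for all $y>0$,
\begin{enumerate}
\item[(a)] $F(y/\lambda)\le C\lambda^sF(y)$ for all $\lambda\ge1$; in particular $F(y)>0$;
\item[(b)] $\bE[L^q;R>y]\le CF(y)$ for each $q\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h(a):=\bP(V(x)\ge a\text{ for some }x<\nu)$, so that $h(a)=1$ for $a\le0$. The strong Markov property and monotonicity in the starting point give
\begin{equation}\label{super}
F(y)\ge h(a)\,\bP_a(R>y),\qquad h(a+b)\ge h(a)h(b)\qquad(a,b\ge0).
\end{equation}

(a) Choose $M>1$ with $\bE(\rho\wedge M)^s\ge1$, and let $V'\le V$ be the potential built from $(\rho_x\wedge M)_x$. Stop the submartingale $e^{sV'}$ when $V'$ leaves $(-1,a)$. This gives $1\le e^{-s}+h(a)M^se^{sa}$, so $h(a)\ge e^{-sa}/C$. Now use \eqref{super} with $e^a=\lambda$, and note that $\bP_a(R>y)\ge F(e^{-a}y)$.

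(b) Fix $i\ge0$ and $j\ge1$, and let $\zeta$ be the time of the $j$th visit of $V$ to $(i-1,i]$. On the event $\{J_i\ge2j,\ R>y\}$ we have $\zeta<\nu$, and one of the sums
\[
\sum_{x<\zeta}e^{V(x)},\qquad\sum_{\zeta\le x<\nu}e^{V(x)}
\]
exceeds $y/2$. In the first case, it is known at time $\zeta$ that $R>y/2$, and $j$ more visits must follow. This has probability at most $F(y/2)g_i(j)$. The second case has probability at most
\[
\bP(J_i\ge j)\,\bP_i(R>y/2)\le h(i-1)g_i(j)\,\frac{F(y/2)}{h(i)}\le\frac{g_i(j)F(y/2)}{h(1)},
\]
by \eqref{super}. With (a) we obtain $\bP(J_i\ge2j\mid R>y)\le Cg_i(j)$, uniformly in $y$. By Lemma \ref{Lvisit}, the $L^q$-norm of $J_i$ given $R>y$ is at most $C(1+i)^2$. We conclude with \eqref{LJ}.
\end{proof}

\begin{lem}\label{Lweight}
Let $\liminf V=-\infty$ and $q\ge1$. Then $\sup_k\bE A_k^q\le C$, and $\limsup_k\frac1k\sum_{l<k}A_l^q\le C$ almost surely. If also $\bP(\rho>1)>0$, then for all $k$ and $y>0$,
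\begin{equation}\label{weight}
\bE[A_k^q;R_k>y\mid\cF_k]\le C(1+A_{k-1}^q)F(y),\qquad\bP(A_kR_k>y)\le CF(y).
\end{equation}
\end{lem}
\begin{proof}
Jensen's inequality gives $A_k^q\le C\sum_{l\le k}e^{-(k-l)/2}L_l^q$. So the first two claims follow from Lemma \ref{Lvisit} and the law of large numbers. The first bound in \eqref{weight} follows from $A_k\le A_{k-1}+L_k$ and Lemma \ref{Ltail}(b). For the second, take $s$ as in Lemma \ref{Ltail} and $q>s$. Then
\[
\bP(A_kR_k>y)\le\sum_{j\ge0}2^{-jq}\,\bE[A_k^q;R_k>2^{-j-1}y]\le C\sum_{j\ge0}2^{-j(q-s)}F(y).\qedhere
\]
\end{proof}

Suppose that $V\to-\infty$. As for every transient random walk, the expected number of visits of $V$ to a unit interval is bounded, uniformly in the interval and the starting point \cite[Section VI.10]{Fe}. The terms of $S$ with $V(x)\le0$ therefore have an integrable sum, and there are finitely many other terms. Hence
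\begin{equation}\label{Sfin}
S<\infty\quad\text{almost surely, whenever }V\to-\infty.
\end{equation}
The next two lemmas concern the critical cases. Note that $\bE\rho^p=1$ implies $V\to-\infty$, $\bP(\rho>1)>0$ and $\bE\rho^{p/2}<1$.

\begin{lem}\label{Lcrit}
Let $p\in\{1,2\}$ and $\bE\rho^p=1$. Then $\bE\nu<\infty$, $\bE R^p=\infty$ and $F(y)\le\bP(S>y)\le Cy^{-p}$.
\end{lem}
\begin{proof}
We have $\bP(\nu>x)\le e^{p/2}(\bE\rho^{p/2})^x$, so $\bE\nu<\infty$. Since $e^{pV}$ is a martingale,
\[
1=\bE e^{pV(x\wedge\nu)}\le e^{-p}+\bE[e^{pV(x)};x<\nu].
\]
Summing over $x$ gives $\bE R^p\ge\bE\sum_{x<\nu}e^{pV(x)}=\infty$.

Doob's inequality gives $\bP(\sup V>a)\le e^{-pa}$. For $i\in\Z$, let $J_i'$ be the total number of visits of $V$ to $(i-1,i]$. By the uniform bound on expected visits and the Markov property, $J_i'$ has uniformly geometric tails given $J_i'\ge1$. So $\bE(J_i')^3\le C\min\{1,e^{-pi}\}$. For $y\ge1$, Minkowski's inequality shows that $S_y:=\sum_{i\le\lceil\ln y\rceil}e^iJ_i'$ satisfies $\bE S_y^3\le Cy^{3-p}$. Thus
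\[
\bP(S>y)\le\bP(\sup V>\ln y)+\bP(S_y>y)\le Cy^{-p}.\qedhere
\]
\end{proof}

By a theorem of Kesten \cite{K}, a non-negative i.i.d.\ sequence with infinite mean has infinitely many terms that exceed the sum of all earlier terms. We need a version with the dependent weights $A_k$.

\begin{lem}\label{Lbig}
Let $p\in\{1,2\}$ and $\bE\rho^p=1$. There is a constant $K\ge1$ such that, for every $j\in\N$, almost surely infinitely many $k$ satisfy
\begin{equation}\label{big}
R_k^p>\sum_{l<k}(A_lR_l)^p,\qquad A_k\le K,\qquad A_lR_l\le3K^2\quad\text{for }k<l\le k+j.
\end{equation}
\end{lem}
\begin{proof}
Let $\Gamma_k:=1+\sum_{l<k}(A_lR_l)^p$ and $q_k:=F(\Gamma_k^{1/p})=\bP(R_k^p>\Gamma_k\mid\cF_k)$. The sequence $(q_k)$ is non-increasing. We first show that $\sum_kq_k=\infty$ almost surely.

The function $\varphi(t):=\bE[R^p\wedge t]$ is concave, with right derivative $F(t^{1/p})$. It is unbounded by Lemma \ref{Lcrit}. Put
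\[
\Delta_k:=\frac{q_kA_k^p\,(R_k^p\wedge\Gamma_k)}{\varphi(\Gamma_k)}.
\]
Integrating the first bound in \eqref{weight} gives $\bE[\Delta_k\mid\cF_k]\le C(1+A_{k-1}^p)q_k$.

Consider the event $\{\sum_kq_k<\infty\}$. The averages of $A_l^p$ are bounded and $(q_k)$ is monotone, so summation by parts shows that $\sum_k\bE[\Delta_k\mid\cF_k]<\infty$. Hence $\sum_k\Delta_k<\infty$ almost surely on this event. By L\'evy's conditional Borel--Cantelli lemma, we also have $R_k^p\le\Gamma_k$ for all large $k$. For such $k$, concavity gives
\[
\ln\varphi(\Gamma_{k+1})-\ln\varphi(\Gamma_k)\le\frac{q_k(A_kR_k)^p}{\varphi(\Gamma_k)}=\Delta_k .
\]
So $\varphi(\Gamma_k)$ stays bounded. Since $\Gamma_k>k$, the event has probability zero.

By Lemmas \ref{Ltail}(b) and \ref{Lweight}, we can choose a constant $K$ with three properties: $\bP(L\le K/2,\,R>y)\ge F(y)/2$ for all $y$; the set $I:=\{k:A_{k-1}\le K/2\}$ almost surely has lower density at least $1/2$; and $\beta:=\bP(L\le K,R\le K)>0$. Summation by parts gives $\sum_{k\in I}q_k=\infty$. By L\'evy's lemma, infinitely many $k\in I$ satisfy $R_k^p>\Gamma_k$ and $L_k\le K/2$. These $k$ satisfy the first two conditions in \eqref{big}.

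Given $\cF_{k+1}$, the event that $L_l,R_l\le K$ for all $k<l\le k+j$ has probability $\beta^j$. Apply L\'evy's lemma along each residue class modulo $j+1$. It shows that this event occurs for infinitely many of the indices $k$ just found. For them, the recursion $A_l=e^{-1/2}A_{l-1}+L_l$ gives $A_l\le3K$ for $k<l\le k+j$.
\end{proof}

It remains to treat $\bE\rho^p>1$. Let $N=N(n)$ be the index of the block that contains $n-1$, and set
\[
M_n:=\max\{1,R_0,\dots,R_{N-1}\},\qquad Q_n^{(p)}:=\sum_{k=0}^NA_k^p\min\{1,R_k/M_n\}^p .
\]

\begin{lem}\label{Ltight}
If $p\in\{1,2\}$ and $\bE\rho^p\in(1,\infty]$, then $(Q_n^{(p)})_n$ is tight.
\end{lem}
\begin{proof}
If $V\to+\infty$, there are finitely many blocks and each $L_k$ is finite, so $\sup_nQ_n^{(p)}<\infty$. Assume now that $\liminf V=-\infty$. By Fatou's lemma there is $s\in(0,p)$ with $\bE\rho^s>1$. Lemmas \ref{Lweight} and \ref{Ltail}(a) give
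\begin{equation}\label{trunc}
\bE\big[A_k^p\min\{1,R_k/y\}^p\big]=\int_0^1pt^{p-1}\bE[A_k^p;R_k>ty]\,dt\le CF(y)\int_0^1t^{p-1-s}dt\le CF(y).
\end{equation}

Put $b_n:=n/\bE[\nu\wedge n]$, so that $b_n\to\infty$. The lengths of the blocks $0,\dots,N$, each truncated at $n$, sum to at most $2n$. Wald's identity therefore gives $\bE[N+1]\le2b_n$. Markov's inequality for the truncated lengths gives $\bP(N<k)=\bP(\nu_k\ge n)\le k/b_n$.

Fix $\varepsilon\in(0,1)$ and let $n$ be so large that $\varepsilon^2b_n>1$. Let $y_n$ be the smallest number in $\{1,2,4,\dots\}$ with $F(y_n)\le1/(\varepsilon^2b_n)$. By Lemma \ref{Ltail}(a), $F(y_n)\ge1/(C\varepsilon^2b_n)$. Taking $k=\lceil\varepsilon b_n\rceil$, we obtain
\[
\bP(M_n\le y_n)\le\bP(N<k)+(1-F(y_n))^k\le\varepsilon+b_n^{-1}+e^{-1/(C\varepsilon)}\le C\varepsilon .
\]
Also $\bP(N+1>b_n/\varepsilon)\le2\varepsilon$. Outside these two events,
\[
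Q_n^{(p)}\le\sum_{k<\lfloor b_n/\varepsilon\rfloor}A_k^p\min\{1,R_k/y_n\}^p .
\]
By \eqref{trunc}, the last sum has mean at most $C\varepsilon^{-3}$. Hence $\bP(Q_n^{(p)}>\varepsilon^{-4})\le C\varepsilon$ for all large $n$.
\end{proof}

\section{Hitting times: eigenvalues and quenched expectation}\label{S4}

For $k\le N(n)$, let $R_k^{(n)}$ be defined like $R_k$, with the sum restricted to $x<n$. Thus $R_k^{(n)}=R_k$ for $k<N(n)$. The following comparison holds in every environment.

\begin{lem}\label{Lnorm}
There is an absolute constant $C_0\ge1$ such that, for all $n$ and $p\in[1,\infty]$,
\[
\big\|(R_k^{(n)})_{k\le N}\big\|_p\le\|\theta\|_p\le C_0\big\|(A_kR_k^{(n)})_{k\le N}\big\|_p .
\]
\end{lem}
\begin{proof}
Let $H(x,z):=\sqrt{\mu(x)r(z)}\,\mathbf 1_{\{x\le z\}}$ for $0\le x,z<n$. By \eqref{green}, $G$ is similar to $2HH^\top$ and has the same diagonal. The diagonal of a positive semidefinite matrix is majorized by its eigenvalues, and $G(\nu_k,\nu_k)\ge R_k^{(n)}$. This proves the lower bound.

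For the upper bound, note that $\|\theta\|_p=2\|H\|_{2p}^2$, where $\|H\|_{2p}$ is the Schatten norm, the $\ell^{2p}$-norm of the singular values. Write $H=\sum_{d\ge0}H_d$, where $H_d$ keeps the entries for which $z$ lies $d$ blocks to the right of $x$. Then $H_d$ is a direct sum of matrices $H_{d,k}$, $d\le k\le N$, with rows in block $k-d$ and columns in block $k$.

Since $c(\nu_l-1)\le c(\nu_l)$ for $l\ge1$, the $\mu$-mass of block $l$ is at most $3c(\nu_l)L_l$. Also $V(\nu_k)-V(\nu_{k-d})\le-d$. Therefore
\[
\|H_{d,k}\|_{2p}^2\le\sum_{x,z}H_{d,k}(x,z)^2\le3e^{-d}L_{k-d}R_k^{(n)}\le3e^{-d/2}A_kR_k^{(n)} .
\]
It follows that $\|H_d\|_{2p}^2\le3e^{-d/2}\|(A_kR_k^{(n)})_k\|_p$. The triangle inequality gives the claim with $C_0=6(1-e^{-1/4})^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $N(n)<n$, Lemma \ref{Lnorm} gives
\begin{equation}\label{top}
M_n\le\theta_1\le C_0\max_{k<n}A_kR_k .
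\end{equation}

(a) Minkowski's inequality gives $\bE R^p\le\bE S^p<\infty$. We claim that $\sum_k\bP(A_kR_k>\varepsilon k^{1/p})<\infty$ for every $\varepsilon>0$. If $\bP(\rho>1)>0$, this follows from \eqref{weight}. Otherwise $V$ is non-increasing, so $R_k\le L_k\le A_k$, and it follows from the bounded moments of $A_k$. By the Borel--Cantelli lemma and \eqref{top}, $\theta_1=o(n^{1/p})$ almost surely. On the other hand, $\|\theta\|_p\ge n^{1/p}$.

(b) By \eqref{top}, \eqref{weight} and Lemma \ref{Lcrit}, $\bP(\theta_1>y)\le Cny^{-p}$, so $\theta_1/n^{1/p}$ is tight. Since $N(n)/n\to1/\bE\nu>0$ and $\bE R^p=\infty$, we have
\[
\frac{\|\theta\|_p^p}n\ge\frac1n\sum_{k<N(n)}R_k^p\to\infty\quad\text{almost surely.}
\]
This proves the convergence in probability.

Now fix $j$, let $k$ satisfy \eqref{big} and take $n=\nu_{k+j}+1$. Then $R_k^p>k$, and Lemma \ref{Lnorm} gives $\|\theta\|_p\le C_0(R_k+KR_k+3jK^2)$. So, for all large $k$ satisfying \eqref{big},
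\begin{equation}\label{bad}
R_k\le\theta_1\le\|\theta\|_p\le3C_0KR_k\qquad\text{at }n=\nu_{k+j}+1 .
\end{equation}
By Lemma \ref{Lbig} there are almost surely infinitely many such $k$.

(c) We have $R_k^{(n)}\le\min\{\theta_1,R_k\}\le\theta_1\min\{1,R_k/M_n\}$. Hence $\|\theta\|_p^p\le C_0^pQ_n^{(p)}\theta_1^p$, and Lemma \ref{Ltight} applies.
\end{proof}

We also need the size of the quenched expectation. Under a regular variation condition, the weak law in (b) below follows from work of Jakubowski and Szewczak \cite{JS}. Our covariance estimate is a variant of theirs.

\begin{lem}\label{Lmean}
\begin{enumerate}
\item[(a)] If $\bE\rho<1$, then $E_n^0T_n/n\to2(1+\bE\rho)/(1-\bE\rho)$ almost surely.
\item[(b)] If $\bE\rho=1$, then $E_n^0T_n/(n\,u(n))\to4$ in probability.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W_x:=\sum_{i\le x}\rho_i\cdots\rho_x$ and $W_x^0:=\sum_{i=1}^x\rho_i\cdots\rho_x$. The sequence $(W_x)$ is stationary and ergodic, and $W_0$ has the law of $S-1$. For $x\ge0$ we have $W_x=W_x^0+e^{V(x)}W_0$. By \eqref{green},
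\[
E_n^0T_n=2n+4\sum_{x=0}^{n-1}W_x^0,\qquad\text{and}\qquad 0\le\sum_{x=0}^{n-1}(W_x-W_x^0)\le W_0S<\infty .
\]
So (a) follows from the ergodic theorem.

In case (b), $u(n)\to\bE S=\infty$, and $\bP(W_0>t)\le C/t$ by Lemma \ref{Lcrit}. Put $y:=n\sqrt{u(n)}$. The tail bound gives
\[
\bP\Big(\max_{0\le x<n}W_x>y\Big)\to0,\qquad\bE[W_0\wedge y]=u(n)+O(1+\ln u(n)).
\]
The pair $(W_x^0,V(x))$ is independent of $W_0$, and $0\le W_x\wedge y-W_x^0\wedge y\le(ye^{V(x)}W_0)^{1/2}$. Using the tail bound again, we get
\[
\mathrm{Cov}(W_0\wedge y,W_x\wedge y)\le y^{1/2}\,\bE\big[(W_0\wedge y)W_0^{1/2}\big]\,(\bE\rho^{1/2})^x\le Cy\,(\bE\rho^{1/2})^x .
\]
Thus $\sum_{x=0}^{n-1}W_x\wedge y$ has variance at most $Cny=o(n^2u(n)^2)$, and Chebyshev's inequality gives (b).
\end{proof}

\section{Cutoff, mixing times and profiles}\label{S5}

We begin with the case $\alpha_1>1$. It includes the recurrent environments, where $\pi_n$ need not concentrate near an endpoint. We therefore split the segment at a minimum of the potential.

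\begin{proof}[Proof of Theorem \ref{T1}(c)]
Let $z$ minimize $V$ on $\{0,\dots,n-1\}$. Since each $\nu_k$ is a strict running minimum of $V$, $z$ lies in block $N=N(n)$, so $N(z+1)=N$. For $k\le N$, apply Lemma \ref{Lmix}(a) with $a=\nu_k$ and $b=z$. Both masses are at least $c(\nu_k)$, because $c(z)\ge c(\nu_k)$. Hence
\[
R_k^{(z+1)}\le c(\nu_k)\sum_{x=\nu_k}^{z}r(x)\le\trel(n)+1\le2\trel(n).
\]
In particular $M_n\le2\trel(n)$, and so $R_k^{(z+1)}\le2\trel(n)\min\{1,R_k/M_n\}$. Lemma \ref{Lnorm}, with $p=1$ and $z+1$ in place of $n$, yields
\[
E_n^0T_z\le E_n^0T_{z+1}\le2C_0Q_n^{(1)}\trel(n).
\]

The mirror image has the potential $x\mapsto V(n-1-x)-V(n-1)$ on $\{0,\dots,n-1\}$, which is minimal at $n-1-z$. The same argument gives $E_n^nT_z\le2C_0Q_n'\trel(n)$, where $Q_n'$ has the law of $Q_n^{(1)}$ for the environment $(1-\omega_x)_x$. Since $\bE\rho>1$ and $\bE\rho^{-1}>1$, both $Q_n^{(1)}$ and $Q_n'$ are tight by Lemma \ref{Ltight}. By Lemma \ref{Lmix}(b), $\tmix(n)/\trel(n)$ is tight.

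Given $\eta>0$, Lemma \ref{Lmix}(c) now provides $K$ such that $\bP(\tmix(n,\varepsilon_K)\ge2\tmix(n))\ge1-\eta$ for all large $n$. Along any deterministic subsequence, this excludes a cutoff in probability. By Fatou's lemma, it also shows that a cutoff has probability at most $\eta$, and $\eta$ is arbitrary.
\end{proof}

For transient environments we use the following convention from now on. If $V\to-\infty$, we put $T_*:=T_n$. If $V\to+\infty$, we put $T_*:=T_0$, and we let $\theta$ and the blocks refer to the environment $(1-\omega_x)_x$, whose potential $-V$ tends to $-\infty$. The symbols $c$, $r$, $\mu$ and $\pi_n$ always refer to $\omega$.

By Lemma \ref{Ldual} and mirror symmetry, Lemmas \ref{Lgeo}, \ref{Lsand} and \ref{Lgauss} then hold in both cases, with $\tau_n$ in place of $T_n$ under $P_n^0$ and with $T_*$ in place of $T_n$ under $P_n^\pi$. By Remark \ref{rem}, $\alpha_p\le1$ implies transience, and the three cases of Theorem \ref{T5} become $\alpha_p<1$, $\alpha_p=1$ and $\alpha_p>1$.

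\begin{proof}[Proof of Theorem \ref{T1}(a),(b) and of Theorem \ref{T2}]
Let $v\ge1$. We use Lemma \ref{Lsand} with $s=\lceil v\sigma_n\rceil$, Chebyshev's inequality and $\theta_1\le\sqrt2\sigma_n$. This gives
\[
d_n(m_n+v\sigma_n)\le v^{-2},\qquad d_n(m_n-3v\sigma_n)\ge1-v^{-2}-e^{-v/\sqrt2}.
\]
So $|\tmix(n,\varepsilon)-m_n|/\sigma_n$ is bounded by a constant depending only on $\varepsilon$. Moreover $\sigma_n^2/m_n^2\le\theta_1/\|\theta\|_1$. By Theorem \ref{T5}, this tends to $0$ almost surely if $\alpha_1<1$, and in probability if $\alpha_1=1$. This proves both cutoff statements.

Lemma \ref{Lmean} gives the asymptotics of $m_n$. If $\bE\rho=1$ and $\bE[\rho\ln^+\rho]<\infty$, then \cite[Theorem 1.1]{JS} states that $\bE[S;S\le y]\sim\ln y/\bE[\rho\ln\rho]$. By Lemma \ref{Lcrit}, $u(y)$ differs from the left-hand side by $O(1)$. This completes the proof of Theorem \ref{T2}.

It remains to exclude an almost sure cutoff when $\alpha_1=1$. Take $p=j=1$ in Lemma \ref{Lbig}, a large $k$ satisfying \eqref{big}, and $n=\nu_{k+1}+1$. By Lemma \ref{Lsand}, Markov's inequality and \eqref{bad},
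\[
\tmix(n)\le4m_n\le12C_0KR_k .
\]
We claim that $\trel(n)\ge R_k$. If $V\to-\infty$, use Lemma \ref{Lmix}(a) with $a=\nu_k$ and $b=\nu_{k+1}$; both masses are at least $c(\nu_k)$. If $V\to+\infty$, use it with $a=\nu_k$ and $b=\nu_k+1$. In this case $\mu[0,a]\ge1$ and
\[
\mu[b,n]\ge\sum_{\nu_k\le x<\nu_{k+1}}c(x)=c(\nu_k)R_k .
\]
The last quantity is at most $1$ for large $k$, by \eqref{Sfin} applied to $-V$. The claim follows in both cases. Hence $\liminf_n\tmix(n)/\trel(n)\le12C_0K$ almost surely, and Lemma \ref{Lmix}(c) excludes a cutoff.
\end{proof}

For the profile we need to know that, in equilibrium, the endpoint is hit quickly.

\begin{lem}\label{Lend}
If $V\to+\infty$, then $\sup_nP_n^\pi(T_*>s)\to0$ almost surely as $s\to\infty$. For every transient law, $P_n^\pi(T_*>s_n)\to0$ in probability whenever $s_n=s_n(\omega)\to\infty$ in probability.
\end{lem}
\begin{proof}
Let $V\to+\infty$, so that $\widehat S:=\sum_{x\ge0}c(x)<\infty$ by \eqref{Sfin}. Fix $\ell\in\N$. The $\pi_n$-mass of the sites beyond $\ell$ is at most $2\sum_{x\ge\ell}c(x)$. From a site in $[0,\ell]$, the mean of $T_0$ is at most $4\widehat S\sum_{x<\ell}r(x)$, by the mirror image of \eqref{green}. Both bounds are uniform in $n$. The first claim follows by Markov's inequality, letting $s\to\infty$ and then $\ell\to\infty$.

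By dominated convergence, $\sup_n\bE P_n^\pi(T_*>s)\to0$. This statement involves only the law of the chain for each fixed $n$, so by mirror symmetry it also holds if $V\to-\infty$. It implies the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $s=\lceil n^{1/4}\rceil$. By Lemmas \ref{Lsand} and \ref{Lgeo}(c),
\[
0\le P_\omega(\tau_n>t)-d_n(t)\le4\sqrt{s/\sigma_n}+P_n^\pi(T_*>s)=:\eta_n .
\]
Since $\sigma_n^2\ge2n$, Lemma \ref{Lend} shows that $\eta_n\to0$ in probability. Let $t_1:=\tmix(n,\frac34)$ and $t_2:=\tmix(n,\frac14)$. For $n\ge4$ we have $d_n(t_1-1)>\frac34$, and so
\[
\tfrac12-\eta_n\le P_\omega(t_1-1<\tau_n\le t_2)\le4\sqrt{(t_2-t_1+1)/\sigma_n}.
\]
This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\alpha_2\le1$. Lemma \ref{Lgeo}(b) and Lemma \ref{Lsand} with $s=\lceil\sqrt{\theta_1\sigma_n}\rceil$ give
\[
\sup_t\Big|d_n(t)-\bPhi\Big(\frac{t-m_n}{\sigma_n}\Big)\Big|\le\frac{3\theta_1+s}{\sigma_n}+e^{-s/\theta_1}.
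\]
The right-hand side tends to $0$ when $\|\theta\|_2/\theta_1\to\infty$. So Theorem \ref{T5} with $p=2$ proves the convergence in (a) and (b).

Next let $\alpha_2=1$. Take $K$ from Lemma \ref{Lbig} with $p=2$, take $\delta=\delta(3C_0K)$ from Lemma \ref{Lgauss}, and choose $j$ with $Ke^{-j}\le\delta/2$. Let $k$ be large and satisfy \eqref{big}, and put $n=\nu_{k+j}+1$. In view of \eqref{bad} and Lemma \ref{Lgauss}(ii), we obtain $\gamma_n\ge\delta$ once we show that $P_n^\pi(T_*>R_k)\le\delta$. Recall that $R_k^2>k$. If $V\to+\infty$, the bound follows from Lemma \ref{Lend}. If $V\to-\infty$, then
\[
\pi_n[0,\nu_{k+1})\le\frac1{c(\nu_{k+j})}\sum_{x<\nu_{k+1}}c(x)\le e^{-j}A_k\le\frac\delta2 .
\]
For $x\ge\nu_{k+1}$, \eqref{green} and \eqref{big} give $E_n^xT_n\le4\sum_{l=k+1}^{k+j}A_lR_l\le12jK^2$. Hence $P_n^\pi(T_*>R_k)\le\delta/2+12jK^2/R_k\le\delta$ for large $k$. This proves (b).

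Finally let $\alpha_2>1$. If $\alpha_1>1$, then (c) follows from Theorem \ref{T1}(c) and Lemma \ref{Lgauss}(i). Otherwise the environment is transient, and $\|\theta\|_2/\theta_1$ is tight by Theorem \ref{T5}(c). Moreover $\theta_1\ge M_n\to\infty$ almost surely, because $R$ is unbounded by Lemma \ref{Ltail}(a). By Lemma \ref{Lend}, $P_n^\pi(T_*>\theta_1)\to0$ in probability. Lemma \ref{Lgauss}(ii) now gives (c).
\end{proof}

\end{document}
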